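\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KDE}{\mathsf{KDE}}
\newcommand{\Bic}{\mathsf{Bic}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Kernel Density Estimation at a Fixed Polynomial Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In batch Kernel Density Estimation (KDE), $n$ data points and $n$ query points in $\R^m$ define a kernel matrix $K$, and a product $Ku$ must be approximated to within $\eps\|u\|_1$ in every coordinate. In high dimensions, coresets give running time about $n/\eps$. The known lower bounds exclude time $n^{2-q}$ only for $\eps=n^{-C(q)}$, with $C(q)$ growing as $q\to0$. They do not show that any single polynomial precision requires quadratic time. For the Gaussian kernel on points of bounded diameter, they need superpolynomial precision.

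We study polynomial precision in dimension $m=n^\gamma$, for arbitrarily small $\gamma>0$.
\begin{itemize}
\item We prove that neither the kernel nor the scale matters. Truly subquadratic time is possible at every polynomial precision for one non-polynomial analytic kernel if and only if it is possible for all of them, for the Gaussian kernel at every scale, and for counting copies of $K_{2,k}$ in lopsided graphs.
\item We prove tight conditional lower bounds at fixed precisions, for every smooth non-polynomial kernel on points of diameter one. Batch KDE needs $n^{2-o(1)}$ time at $\eps=n^{-4.01}$ under a small-universe $k$-SUM hypothesis. Data structures need $n^{1-o(1)}$ query time at $\eps=n^{-1.51}$ under the $\mathrm{OuMv}_k$ hypothesis.
\item Under the latter hypothesis, batch KDE is polynomially easier than dynamic KDE. This answers a question of Alman and Guan [CCC 2024].
\end{itemize}
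The key lemma runs Newton's iteration on a kernel matrix. It writes any Gaussian kernel matrix, to any inverse polynomial accuracy, as a polynomial of \emph{constant} degree in matrices of low rank.
\end{abstract}

\section{Introduction}

A kernel density estimate replaces an unknown distribution by a sum of bumps centered at sample points. Evaluating such sums is a basic step in nonparametric statistics and kernel methods, and the Gaussian case underlies softmax attention \cite{AS23}. Direct evaluation of $n$ sums over $n$ points takes quadratic time. The goal of the area is to determine when approximation allows something faster. We use the formulation of Alman and Guan \cite{AG24}.

\begin{definition}[$\KDE_f(n,m,\eps,B)$]
The input consists of weights $u\in\R^n$, data points $x^{(1)},\dots,x^{(n)}\in\R^m$ and query points $y^{(1)},\dots,y^{(n)}\in\R^m$, with $\|y^{(i)}-x^{(j)}\|_2^2\le B$ for all $i,j$. Let $K[i,j]=f(\|y^{(i)}-x^{(j)}\|_2^2)$. The output is a vector $v$ with $\|v-Ku\|_\infty\le\eps\|u\|_1$.

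In the \emph{dynamic} version, the data points and weights are preprocessed in polynomial time. The queries then arrive one at a time, and each must be answered before the next is revealed.
\end{definition}

We call $B$ the \emph{scale}, and write $B=\infty$ when it is unrestricted. The Gaussian kernel is $f(s)=e^{-s}$.

\subsection{Algorithms}

\paragraph{Low and moderate dimension.} The Fast Multipole Method \cite{GR87} has overhead $\log^{O(m)}(n/\eps)$ per point. For $m=O(\log n)$ and $B=o(\log n)$, the polynomial method reaches every polynomial precision for the Gaussian kernel in almost linear time \cite{AA22}. Both methods expand the kernel into monomials, and the number of monomials is too large in high dimensions.

\paragraph{High dimension.} Random sampling and random Fourier features \cite{RR07} use about $1/\eps^2$ terms per query. Coresets built from discrepancy theory use about $1/\eps$, up to factors depending on $m$ \cite{PT20}. These bounds give nothing once $\eps\le1/n$.

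All of these algorithms also work in the dynamic setting. Alman and Guan observed this and asked whether the batched problem is strictly easier.

\subsection{Lower bounds}

Backurs, Indyk and Schmidt \cite{BIS17} reduced Bichromatic Closest Pair to Gaussian KDE at large scale. Aggarwal and Alman \cite{AA22} brought the precision down to $1/\poly(n)$ using the hardness of approximate closest pair \cite{Rub18}. For other kernels and for small scales, Alman, Chu, Schild and Song \cite{ACSS20} combined several rescaled instances by inverting a counting matrix. Alman and Guan \cite{AG24} bounded this inverse sharply. For the Gaussian kernel with $B=1$ in high dimensions, their result needs $1/\eps>(\log n)^{\Omega(\log n)}$. Related bounds for attention, including bounds with preprocessing, appear in \cite{AS23,HAP26}.

These theorems were stated under the Strong Exponential Time Hypothesis, which was refuted in 2026; see the accounts in \cite{ALPPW26,Fis26}. Their proofs pass through Orthogonal Vectors (OV), so they remain valid under the OV Conjecture. They also inherit its order of quantifiers. To exclude time $n^{2-q}$, one first picks an OV dimension $c(q)\log n$, and the required precision grows with $c(q)$. For instance, they are consistent with an $n^{1.999}$-time algorithm at precision $n^{-100}$.

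\subsection{Our contribution}

\begin{question}
In high dimensions, is there a fixed polynomial precision at which KDE requires $n^{2-o(1)}$ time? Does the answer depend on the kernel, on the scale, or on whether the queries are batched?
\end{question}

\paragraph{An equivalence.} Our main theorem identifies the batched question with a question about an exact counting problem. We write $\circ$ for the entrywise product of matrices.

\begin{problem}[Lopsided biclique counting, $\Bic(n,r,k)$]
Given $X_1,\dots,X_k,Y_1,\dots,Y_k\in\{0,1\}^{n\times r}$, compute
$(Y_1X_1^\top\circ\dots\circ Y_kX_k^\top)\mathbf 1$.
\end{problem}

Equivalently, a graph has two large parts $X,Y$ of size $n$ and $k$ small parts of size $r$. For each $y\in Y$, we count the copies of $K_{2,k}$ that use $y$, one vertex of $X$, and one vertex from each small part.

Call $\KDE_f$ at scale $B$ \emph{tractable} if there is $\gamma>0$ such that, for every $C$, the problem $\KDE_f(n,n^\gamma,n^{-C},B)$ can be solved in time $O(n^{2-\delta})$ for some $\delta=\delta(C)>0$. Call $\Bic$ \emph{tractable} if there is $\gamma>0$ such that, for every $k$, the problem $\Bic(n,n^\gamma,k)$ can be solved in time $O(n^{2-\delta})$ for some $\delta=\delta(k)>0$. Thus intractability of KDE means that, in every dimension $n^\gamma$, some fixed polynomial precision requires quadratic time.

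\begin{theorem}\label{thm:equiv}
Let $f$ be analytic on $[0,1]$ and not a polynomial. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Bic$ is tractable.
\item[(b)] Gaussian KDE at scale $B=\infty$ is tractable.
\item[(c)] $\KDE_f$ at scale $B=1$ is tractable.
\end{enumerate}
\end{theorem}

The theorem applies to the Gaussian kernel, the Rational Quadratic kernel, and the $t$-Student kernel with integer exponent. In dimension $\Theta(\log n)$, Alman and Guan separate small scale from large scale, and the Gaussian kernel from the other two. Both distinctions disappear in high dimensions.

\paragraph{Hardness at fixed precisions.} Call $f$ \emph{admissible} if it is infinitely differentiable on $(0,1)$ and is not a polynomial there. The two hypotheses below are stated in Section~\ref{sec:hyp}.

\begin{theorem}\label{thm:batch}
Assume the Strong $k$-SUM hypothesis. For every admissible $f$ and all $\gamma,\eta,q>0$, the problem $\KDE_f(n,n^\gamma,n^{-4-\eta},1)$ cannot be solved in time $O(n^{2-q})$.
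\end{theorem}

\begin{theorem}\label{thm:dynamic}
Assume the $\mathrm{OuMv}_k$ hypothesis. For every admissible $f$ and all $\gamma,\eta,q>0$, no data structure for $\KDE_f(n,n^\gamma,n^{-3/2-\eta},1)$ has polynomial preprocessing time and query time $O(n^{1-q})$.
\end{theorem}

In both theorems the precision is independent of $q$, and direct evaluation matches the bound up to the factor $n^\gamma$. The same bounds hold for softmax attention with all logits in $[-1,1]$ (Corollary~\ref{cor:att}).

\paragraph{Batched versus dynamic KDE.} Let $\omega<2.38$ be the exponent of matrix multiplication.

\begin{theorem}\label{thm:sep}
For all $\gamma,\eta>0$ there are parameters $m\le n^\gamma$, $B\in[n^{-\gamma},1]$ and $\eps=n^{-O(1)}$ for which Gaussian KDE has the following two properties.
\begin{enumerate}
\item The batched problem can be solved deterministically in time $O(n^{(1+\omega)/2+\eta})$.
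\item Under the $\mathrm{OuMv}_k$ hypothesis, no data structure with polynomial preprocessing time has query time $O(n^{1-q})$ for any $q>0$.
\end{enumerate}
\end{theorem}

So a batch costs less than $n^{0.7}$ per query, while a data structure needs $n^{1-o(1)}$. The gap does not shrink as $\gamma\to0$.

In terms of $\eps$, Theorem~\ref{thm:dynamic} says that data structures need query time $\eps^{-2/3+o(1)}$. As a by-product of the proof of Theorem~\ref{thm:equiv}, large batches reach this exponent at every scale.

\begin{theorem}\label{thm:alg}
For every $\eta>0$ there is $\gamma>0$ such that $\KDE_f(n,m,\eps,\infty)$ for the Gaussian kernel can be solved in time $\tilde O(n\eps^{-2/3-\eta})$ whenever $m\le\eps^{-\gamma}$ and $\eps\ge n^{-\gamma}$.
\end{theorem}

Table~\ref{tab} compares the lower bounds with the earlier ones.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
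\begin{tabular}{|l|c|c|}
\hline
& Previous bound (OV) & New bound\\\hline
batched, $B=1$ & $1/\eps\ge(\log n)^{C(q)\log n}$ & $1/\eps\ge n^{4+\eta}$ (Strong $k$-SUM)\\\hline
batched, $B=\infty$ & $1/\eps\ge n^{C(q)}$ & $1/\eps\ge n^{4+\eta}$ (Strong $k$-SUM)\\\hline
dynamic, $B=1$ & $1/\eps\ge(\log n)^{C(q)\log n}$ & $1/\eps\ge n^{3/2+\eta}$ ($\mathrm{OuMv}_k$)\\\hline
\end{tabular}
\caption{Precisions at which Gaussian KDE in dimension $n^\gamma$ cannot be solved in time $n^{1-q}$ per query. The previous bounds \cite{AA22,AG24} hold already in logarithmic dimension. In the last row, the previous constant also depends on the preprocessing time.}\label{tab}
\end{table}

\subsection{Techniques}

\paragraph{Direction 1: Extracting one Taylor coefficient.} Following \cite{ACSS20,AG24}, we take linear combinations of rescaled instances. Those papers recover the whole distribution of distances, which means inverting a matrix whose order grows with $n$. We recover only one Taylor coefficient, of constant order $k$. By polarization, this gives a product of $k$ inner products, each in dimension about $n^\gamma$. The loss in precision is an arbitrarily small power of $n$, and no quantitative information about $f$ is needed.

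\paragraph{Direction 2: Newton's iteration on a kernel matrix.} For the converse, we must reduce KDE to products of a constant number of low-rank matrices. Taylor expansion fails because its degree grows with $n$. Random features fail because their rank, about $1/\eps^2$, exceeds $n$.

We use random features only to get an initial guess. Let $S$ be the matrix of squared distances, which has rank at most $m+2$. Suppose a matrix $L$ of low rank approximates the entrywise reciprocal of $z+S$ to within $n^{-\Omega(\gamma)}$. The residual $E=1-(z+S)\circ L$ has small entries, and it also has low rank. Entrywise,
\[
\frac1{z+S}=L\circ(1+E+E^{\circ2}+\cdots),
\]
so a constant number of terms gives any polynomial precision. This is the classical way to refine a reciprocal. The exponential has no comparable algebraic residual. We therefore first write it as a short sum of reciprocals, by applying the trapezoidal rule to an inverse Laplace transform (see \cite{TW14}).

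\paragraph{Direction 3: Hard problems whose rank does not grow.} Fixed precision requires a hard problem that is a product of $k$ matrices of rank $r$, where $r^k$ is a fixed power of $n$. The Fourier formula for $k$-SUM has this form with $r^k\approx n^4$. An $\mathrm{OuMv}_k$ query has it with $r^k=n$.

Our upper bounds evaluate such products by matrix multiplication, as in multipoint evaluation \cite{NZ04}. Theorem~\ref{thm:alg} handles a low-degree part exactly and subsamples the remainder. A similar split is used for streaming attention in \cite{CFI26}.

\subsection{Discussion}

\paragraph{What is not proved.} We do not decide whether $\Bic$ is tractable. Theorem~\ref{thm:equiv} is unconditional, but the lower bounds are not. In particular, Strong $k$-SUM restricts the universe, and we do not know how to derive it from the usual $k$-SUM hypothesis or from the OV Conjecture. The separation in Theorem~\ref{thm:sep} uses a scale $B$ slightly below one. At $B=1$ we show only that the exponent of $1/\eps$ is at most $2/3$ for large batches and, conditionally, at least $2/3$ for data structures.

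\paragraph{Relation to OV and hypercliques.} Cut an OV instance of dimension $c\log_2n$ into blocks of $\gamma\log_2n$ coordinates. Orthogonality on one block is an inner product of $0/1$ vectors of length $n^\gamma$, so OV is a case of $\Bic$ with $k=\lceil c/\gamma\rceil$. Under the OV Conjecture, the saving $\delta$ in the definition of tractability must therefore tend to zero. The recent hyperclique algorithms \cite{ALPPW26,Fis26} also sum products of constantly many factors. They use the fact that each factor ignores part of the summation index. In $\Bic$ each factor depends on all of $(x,y)$, and we do not see how to apply them.

\section{Preliminaries}

\subsection{Notation and assumptions}

Algorithms run on a word RAM and may be randomized. Taking medians of independent runs makes the failure probability polynomially small. Input numbers have $O(\log n)$ bits, and $\eps\ge n^{-O(1)}$ throughout. We assume that $f$ can be evaluated to any inverse polynomial accuracy in polylogarithmic time. All our formulas are polynomially sensitive to their inputs, so we describe them in exact arithmetic. The notation $\tilde O$ hides factors of $\polylog(n)$.

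A matrix is \emph{given with rank $\rho$} if we have a factorization $PQ^\top$ in which $P$ and $Q$ have $\rho$ columns. Row-wise tensor products give the entrywise product of matrices of ranks $\rho$ and $\rho'$ with rank $\rho\rho'$. Let $S[i,j]=\|y^{(i)}-x^{(j)}\|_2^2$. For any scalar $z$, expanding the square gives the matrix with entries $z+S[i,j]$ with rank $m+2$.

\subsection{Reduction from arbitrary scale to polylogarithmic scale}

\begin{lemma}\label{lem:scale}
Gaussian $\KDE(n,m,2\eps,\infty)$ reduces, in time $\tilde O(nm)$, to $O(\log n)$ instances of Gaussian KDE with error $\eps$ and dimension $m+O(\log n)$, in which all points have squared norm $O(\log^4n)$.
\end{lemma}

\begin{proof}
Choose a Johnson--Lindenstrauss map $\Pi:\R^m\to\R^d$, with $d=O(\log n)$, that changes all distances between input points by a factor of at most $2$ \cite{JL84}. Let $\Delta=\sqrt{\ln(1/\eps)}$. Partition $\R^d$ by a randomly shifted grid of side $8d\Delta$. Call a query $y$ \emph{good} if $\Pi y$ is farther than $2\Delta$ from every wall of the grid. This has probability at least $1/2$. If $y$ is good and $\Pi x$ lies in another cell, then $\|x-y\|_2>\Delta$, so the kernel value is at most $\eps$.

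For each nonempty cell, pick one input point mapped to it, and subtract this point from all input points mapped to that cell. Then append to each point the binary number of its cell, multiplied by $\Delta$. The new squared norms are $O(d^3\Delta^2)=O(\log^4n)$. Distances within a cell are unchanged, and points from different cells are at distance at least $\Delta$. Hence every entry in the row of a good query changes by at most $\eps$. With $O(\log n)$ independent grids, every query is good at least once with high probability.
\end{proof}

\subsection{Hypotheses}\label{sec:hyp}

In $k$-SUM we are given sets $A_1,\dots,A_k\subseteq\{0,\dots,U-1\}$ of size $N$ and a target $t<kU$. A solution is a tuple in $A_1\times\dots\times A_k$ with sum $t$. For even $k$, meet-in-the-middle counts the solutions in time $\tilde O(N^{k/2})$, and the FFT counts them in time $\tilde O(U)$. The next hypothesis says that neither can be beaten where they meet.

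\begin{hypothesis}[Strong $k$-SUM]
For infinitely many even $k$, there is no $\delta>0$ such that the solutions of $k$-SUM with $U=N^{k/2}$ can be counted in time $O(N^{k/2-\delta})$.
\end{hypothesis}

This is the counting analogue, for many lists, of the Strong 3SUM hypothesis \cite{ACLL14}. The 3SUM hypothesis has been refuted, but that algorithm does not affect $k$-SUM for $k\ge4$ \cite{AV26}.

The second hypothesis is due to Jin and Xu \cite{JX22} and generalizes the OMv hypothesis \cite{HKNS15}. We use its form with polynomial preprocessing.

\begin{hypothesis}[$\mathrm{OuMv}_k$]
Let $k\ge2$ and $\delta>0$. No algorithm preprocesses a set $M\subseteq[N]^k$ in polynomial time and then, given online queries $U_1,\dots,U_k\subseteq[N]$, decides in time $O(N^{k-\delta})$ per query whether $M$ meets $U_1\times\dots\times U_k$.
\end{hypothesis}

\subsection{Kernels of interest}

The Gaussian kernel $e^{-s}$, the Rational Quadratic kernel $(1+s)^{-\sigma}$ and the $t$-Student kernel $1/(1+s^\rho)$ are admissible for all $\sigma,\rho>0$. The first two are analytic on $[0,1]$, and so is the third for integer $\rho$.

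\begin{lemma}\label{lem:analytic}
If $f$ is analytic on $[0,1]$, then $|f(s)-\sum_{j=0}^db_je^{-js}|\le\eps$ on $[0,1]$ for some $d=O(\log(1/\eps))$ and coefficients with $\sum_j|b_j|\le\eps^{-O(1)}$. They can be computed in polylogarithmic time.
\end{lemma}

\begin{proof}
The function $w\mapsto f(-\ln w)$ is analytic on $[1/e,1]$. Its Chebyshev interpolant of degree $d$ therefore has error $2^{-\Omega(d)}$ \cite[Theorem 8.2]{Tre13}. A polynomial of degree $d$ that is bounded by $O(1)$ on this interval has coefficients of size $2^{O(d)}$. Substitute $w=e^{-s}$.
\end{proof}

\subsection{Tools from linear algebra}

We use the following theorem of Lotti and Romani \cite{LR83}. For every $\eta>0$ there is $\kappa$ such that a matrix product with dimensions $D,D,D^\kappa$, in any order, takes $O(D^{\kappa+1+\eta})$ operations.

\begin{lemma}\label{lem:mm}
Let $A$ be the entrywise product of at most $k=O(1)$ matrices of size $n\times n$, each given with rank $\rho$. Suppose $D=\rho^{\lceil k/2\rceil}\le n$. Then $Au$ can be computed with $nD^{\omega-1+o(1)}$ operations. If $n\ge D^\kappa$, with $\kappa=\kappa(\eta)$ as above, then $O(nD^{1+\eta})$ operations suffice.
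\end{lemma}

\begin{proof}
Split the factors into two halves, whose products are $PQ^\top$ and $P'Q'^\top$ with at most $D$ columns in each matrix. Let $G=Q^\top\mathrm{diag}(u)Q'$. Then $(Au)_i$ is the inner product of the $i$-th rows of $PG$ and $P'$. Compute $G$ and $PG$ by cutting the long dimension into blocks of length $D$, or of length $D^\kappa$.
\end{proof}

\section{Main reduction from products of inner products}

Let $\mathbb B_r$ be the unit ball of $\R^r$. For tuples $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$ in $\mathbb B_r^k$, write
\[
\pi(x,y)=\prod_{i=1}^k\ip{x_i}{y_i}.
\]

\begin{lemma}\label{lem:extract}
Let $f$ be admissible, and fix integers $\ell\ge k\ge1$. There are constants $c,J,h_0$ such that the following holds for every $r$ and every $h\in(0,h_0)$. There are reals $\lambda_1,\dots,\lambda_J$ with $\sum_j|\lambda_j|\le ch^{-k}$, and maps $\phi_j,\psi_j:\mathbb B_r^k\to\R^{kr+2}$ computable with $O(r)$ operations, such that for all $x,y$,
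\[
\Bigl|\pi(x,y)-\sum_{j=1}^J\lambda_jf\bigl(\|\phi_j(x)-\psi_j(y)\|_2^2\bigr)\Bigr|\le ch^{\ell+1-k}.
\]
All these squared distances are less than $1$. For the Gaussian kernel they can be taken to be at most $4\ell h$.
\end{lemma}

\begin{proof}
For $\sigma\in\{\pm1\}^k$, let $x_\sigma=k^{-1/2}(\sigma_1x_1,\dots,\sigma_kx_k)$ and $\bar y=k^{-1/2}(y_1,\dots,y_k)$. Both lie in $\mathbb B_{kr}$. Put $a_\sigma=\ip{x_\sigma}{\bar y}\in[-1,1]$. In the following sum, only monomials that are odd in every $\sigma_i$ survive:
\begin{equation}\label{eq:polar}
\sum_\sigma\sigma_1\cdots\sigma_k\,a_\sigma^k=2^kk!\,k^{-k}\,\pi(x,y).
\end{equation}

Since $f$ is not a polynomial, $f^{(k)}(s_0)\ne0$ for some $s_0\in(0,1)$. Take $h_0=\min(s_0,1-s_0)/(4\ell)$. By solving a Vandermonde system, choose constants $\mu_0,\dots,\mu_\ell$ such that $\sum_t\mu_tt^p$ is $1$ for $p=k$ and $0$ for all other $p\in\{0,\dots,\ell\}$. Taylor's theorem at $s_0$ gives, uniformly for $|a|\le1$,
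\begin{equation}\label{eq:fd}
\sum_{t=0}^\ell\mu_tf(s_0-2tha)=\frac{f^{(k)}(s_0)}{k!}(-2h)^ka^k+O(h^{\ell+1}).
\end{equation}
For each pair $(\sigma,t)$, define
\[
\phi(x)=\Bigl(\sqrt{th}\,x_\sigma,\ \sqrt{\tfrac{s_0}2-th\|x_\sigma\|_2^2},\ 0\Bigr),\qquad
\psi(y)=\Bigl(\sqrt{th}\,\bar y,\ 0,\ \sqrt{\tfrac{s_0}2-th\|\bar y\|_2^2}\Bigr).
\]
Both vectors have squared norm $s_0/2$, so $\|\phi(x)-\psi(y)\|_2^2=s_0-2tha_\sigma<1$. Solve \eqref{eq:fd} for $a_\sigma^k$ and substitute into \eqref{eq:polar}. This gives the claim with $J=2^k(\ell+1)$.

For the Gaussian kernel, take instead $h_0=1/(4\ell)$ and $s_0=2\ell h$. Then $|f^{(k)}(s_0)|\ge1/e$, all derivatives are bounded by $1$ on $[0,\infty)$, and the squared distances are at most $4\ell h$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be admissible, and fix $k\ge1$ and $\eta>0$. Let $x^{(j)},y^{(i)}\in\mathbb B_r^k$ for $i,j\in[n]$, and let $u\in\R^n$. For all sufficiently small $\xi$, the $n$ sums $\sum_ju_j\pi(x^{(j)},y^{(i)})$ can be computed to within $\xi\|u\|_1$ using $O(1)$ calls to $\KDE_f(n,kr+2,\xi^{1+\eta},1)$ and $\tilde O(nr)$ additional time. In the dynamic setting, each sum takes $O(1)$ queries and $\tilde O(r)$ additional time.
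\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:extract} with $h=\xi^{\eta/(2k)}$ and $\ell=k+\lceil4k/\eta\rceil$, and solve one KDE instance for each pair of maps. The total error, divided by $\|u\|_1$, is at most
\[
ch^{-k}\xi^{1+\eta}+ch^{\ell+1-k}\le c\xi^{1+\eta/2}+c\xi^2\le\xi.
\]
The new data points do not depend on the queries, so they can be preprocessed.
\end{proof}

\section{Newton expansion of the Gaussian kernel}

\subsection{A short sum of reciprocals}

\begin{lemma}\label{lem:poles}
Let $B\ge1$ and $0<\eps<1/2$. There are explicit complex numbers $c_j,z_j$, for $j\in[J]$, with $\operatorname{Re}z_j=1$ and
\[
\Bigl|e^{-s}-\sum_{j=1}^J\frac{c_j}{z_j+s}\Bigr|\le\eps\qquad\text{for all }s\in[0,B].
\]
Moreover $J$, $\max_j|z_j|$ and $\sum_j|c_j|$ are at most $\poly(B,\log(1/\eps))$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge2$ be an integer and $T=B+\Lambda$. Define the entire function
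\[
\chi(z)=e^{z^2/T^2}\,p(-z^2/T^2),\qquad\text{where }p(v)=\sum_{i<\Lambda}\frac{v^i}{i!}.
\]
For $s\in[0,B]$, the alternating series bound gives $|\chi(-s)-1|\le e/\Lambda!=O(e^{-\Lambda})$. Also $|p(v)|\le\min(e^{|v|},2^\Lambda e^{|v|/2})$ for every complex $v$. Hence, for $z=\sigma+i\tau$ with $|\sigma|\le T$,
\begin{equation}\label{eq:chi}
|\chi(z)|\le e^2\min\bigl(1,\ 2^\Lambda e^{-\tau^2/(2T^2)}\bigr).
\end{equation}
In particular, the integral of $|\chi|$ along any such vertical line is $O(T\sqrt\Lambda)$.

Apply the residue theorem in the strip $-T\le\operatorname{Re}z\le2$ to
\[
G(z)=\frac{e^z\chi(z)}{(z+s)\,(1-e^{\Lambda(z-1)})}.
\]
The poles are $-s$ and the points $z_j=1+2\pi ij/\Lambda$ for $j\in\mathbb Z$. The residue at $z_j$ is $-c_j/(z_j+s)$, where $c_j=e^{z_j}\chi(z_j)/\Lambda$. The residue at $-s$ is
\[
\frac{e^{-s}\chi(-s)}{1-e^{-\Lambda(s+1)}}=e^{-s}+O(e^{-\Lambda}).
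\]

On the right edge we have $|1-e^{\Lambda(z-1)}|\ge e^\Lambda-1$. On the left edge we have $|e^z|\le e^{-\Lambda}$ and $|1-e^{\Lambda(z-1)}|\ge1/2$. On both, $|z+s|\ge2$. So each edge contributes $O(T\sqrt\Lambda\,e^{-\Lambda})$. On horizontal segments midway between consecutive $z_j$ we have $|1-e^{\Lambda(z-1)}|\ge1$, and their contribution tends to zero by \eqref{eq:chi}. Therefore
\[
e^{-s}=\sum_{j\in\mathbb Z}\frac{c_j}{z_j+s}+O(T\sqrt\Lambda\,e^{-\Lambda}).
\]

By \eqref{eq:chi}, the terms with $|\operatorname{Im}z_j|>2T\sqrt\Lambda$ contribute $O(T2^\Lambda e^{-2\Lambda})=O(Te^{-\Lambda})$ in total. There are $O(T\Lambda^{3/2})$ other terms, each with $|c_j|\le e^3$. A suitable $\Lambda=O(\log(B/\eps))$ makes the error at most $\eps$.
\end{proof}

\subsection{Refining random features}

\begin{theorem}\label{thm:newton}
Let $K$ be a Gaussian kernel matrix on points of $\R^m$ with squared norms $O(\log^4n)$, and let $\eps\ge n^{-O(1)}$. There is $\Gamma=\polylog(n)$ such that, for every $r\le\poly(n)$, we can compute in time $\tilde O(nrm)$ scalars $c_j$ and complex matrices $L_j,E_j$, for $j\le J\le\Gamma$, with the following properties.
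\begin{enumerate}
\item Each $L_j$ and $E_j$ is given with rank at most $\rho=r(m+2)+1$. The $c_j$ and the entries of the factorizations have modulus at most $\Gamma$.
\item With high probability, for every $k\ge1$, the matrix
\[
\tilde K_k=\sum_{j=1}^Jc_j\sum_{t=0}^{k-1}L_j\circ E_j^{\circ t}
\]
differs from $K$ by at most $\eps+\Gamma\,(\Gamma/\sqrt r)^k$ in every entry.
\item For constant $k$, any one entry of $\tilde K_k$ can be computed in time $\tilde O(r+m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $c_j,z_j$ from Lemma~\ref{lem:poles}, with $B=O(\log^4n)$. Fix $z=z_j=1+i\tau$. Let $\theta$ be exponentially distributed with mean one, and let $g$ be an independent standard Gaussian vector in $\R^m$. For any $x,y$,
\[
\mathbb E\Bigl[e^{-i\tau\theta}\,e^{i\sqrt{2\theta}\ip gy}\,e^{-i\sqrt{2\theta}\ip gx}\Bigr]
=\int_0^\infty e^{-\theta}e^{-i\tau\theta}e^{-\theta\|y-x\|_2^2}\,d\theta
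=\frac1{z+\|y-x\|_2^2}.
\]
Each sample of $(\theta,g)$ defines a matrix of rank one whose entries have modulus one. Let $L_j$ be the average of $r$ independent samples. By Hoeffding's inequality and a union bound, with high probability every entry of every $L_j$ is within $O(\sqrt{(\log n)/r})$ of its expectation.

Define $E_j=1-(z_j+S)\circ L_j$, where scalars stand for constant matrices. It is given with rank $r(m+2)+1$. Since $|z_j+S[a,b]|\le\polylog(n)$, its entries have modulus at most $\Gamma/\sqrt r$ for a suitable $\Gamma=\polylog(n)$.

For corresponding entries $s,L,E$ of $S,L_j,E_j$, we have $L=(1-E)/(z_j+s)$. Thus
\[
L\sum_{t=0}^{k-1}E^t=\frac{1-E^k}{z_j+s}.
\]
As $|z_j+s|\ge1$, this differs from $1/(z_j+s)$ by at most $(\Gamma/\sqrt r)^k$. Multiply by $c_j$, sum over $j$, and enlarge $\Gamma$ so that $\sum_j|c_j|\le\Gamma$. This proves the second property. The first and third follow from the construction.
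\end{proof}

\section{The equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
\emph{(a) implies (b).} Suppose $\Bic$ is tractable with exponent $\gamma$. We may assume $\gamma\le1/2$. Consider Gaussian KDE in dimension $m=n^{\gamma/3}$ with $\eps=n^{-C}$ and $\|u\|_1=1$. Since $C$ is arbitrary, it suffices to achieve error $O(\eps)$.

Apply Lemma~\ref{lem:scale}. To each resulting instance apply Theorem~\ref{thm:newton}, with $r=\lceil n^{\gamma/3}\rceil$ and $k=\lceil7C/\gamma\rceil$. Then $\Gamma(\Gamma/\sqrt r)^k\le\eps$ and $2\rho\le n^\gamma$ for large $n$. It remains to multiply $u$ by $\tilde O(1)$ matrices, each an entrywise product of at most $k$ complex matrices of rank $\rho$. Pad each product to exactly $k$ factors with all-ones matrices.

Each complex factor has real and imaginary parts of rank $2\rho$. So each product is a combination of $2^k$ real products $Y_1X_1^\top\circ\dots\circ Y_kX_k^\top$. Absorb $u$ into the rows of $X_1$. The result is a polynomial of degree $2k$, with $n^{O(1)}$ terms, in entries of size $\tilde O(1)$. Rounding all entries to $O(\log n)$ bits therefore changes the total by at most $\eps$.

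After rounding, each $X_i$ and $Y_i$ is a linear combination of $O(\log n)$ matrices with $0/1$ entries. By multilinearity, we obtain $O(\log n)^{2k}$ instances of $\Bic(n,n^\gamma,k)$ for each real product. The total time is $\tilde O(n^{2-\delta(k)}+n^{1+\gamma})$, which is truly subquadratic. The dimension exponent $\gamma/3$ does not depend on $C$.

\emph{(b) implies (c).} By Lemma~\ref{lem:analytic}, $\KDE_f$ at scale one and precision $n^{-C}$ reduces to $O(\log n)$ Gaussian instances in the same dimension, at precision $n^{-O(C)}$. The $j$-th instance uses the points multiplied by $\sqrt j$.

\emph{(c) implies (a).} Suppose $\KDE_f$ is tractable with exponent $\gamma\le1$, and let $r=\lfloor n^{\gamma/2}\rfloor$. Divide the rows of all $X_i,Y_i$ in a $\Bic(n,r,k)$ instance by $\sqrt r$, so that they lie in $\mathbb B_r$. Each required count equals $r^k\sum_j\pi(x^{(j)},y^{(i)})$. Apply Theorem~\ref{thm:main} with $u=\mathbf 1$, $\eta=1$ and $\xi=1/(3nr^k)$. This gives each count to within $1/3$, and rounding recovers it. The KDE instances have dimension $kr+2\le n^\gamma$ for large $n$, and their precision is inverse polynomial.
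\end{proof}

\section{Hardness at fixed precisions}

\subsection{Batched KDE}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
We may assume $\gamma\le1/2$. Choose an even $k>4/\gamma$ for which the hypothesis holds, and take a $k$-SUM instance with $U=N^{k/2}$. Subtract $t$ from every element of $A_1$, so that the target becomes zero. Let $n=\lceil\sqrt{kU}\rceil=\Theta(N^{k/4})$.

Every tuple has a sum of absolute value less than $n^2$, so its sum is zero if and only if it is zero modulo $n^2$. Put $\zeta=e^{2\pi i/n^2}$. Each residue modulo $n^2$ is uniquely $b+nb'$ with $0\le b,b'<n$. By orthogonality of characters, the number of solutions is
\[
Z=\frac{N^k}{n^2}\sum_{b,b'=0}^{n-1}\prod_{i=1}^kw_i(b,b'),
\qquad\text{where } w_i(b,b')=\frac1N\sum_{a\in A_i}\zeta^{ab}\,\zeta^{anb'}.
\]

The real and imaginary parts of $w_i(b,b')$ are each an inner product of two unit vectors in $\R^{2N}$, one depending only on $b$ and the other only on $b'$. Since $Z$ is real, we may replace the product by its real part. This is a signed sum of $2^{k-1}$ products of $k$ such inner products.

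Apply Theorem~\ref{thm:main} to each of these products, with $u=\mathbf 1$, with $\eta/5$ in place of $\eta$, and with $\xi=2^{-k-1}N^{-k}=\Theta(n^{-4})$. Each of the $n$ row sums has error at most $\xi n$. The error in $Z$ is thus at most
\[
\frac{N^k}{n^2}\cdot2^{k-1}\cdot n\cdot\xi n=\frac14,
\]
and rounding recovers $Z$.

For large $n$, the KDE instances have dimension $2kN+2\le n^\gamma$, and precision $n^{-4-\eta}\le\xi^{1+\eta/5}$ suffices. An $O(n^{2-q})$-time algorithm would therefore count the solutions in time $\tilde O(n^{2-q}+n^{1+\gamma})$. This is $O(N^{k/2-\delta})$ for some $\delta>0$, a contradiction.
\end{proof}

\subsection{Dynamic KDE}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Choose $k>\max(1,1/\gamma)$, and let $n=N^k$. For each $z\in[N]^k$, create the data tuple $x^{(z)}=(e_{z_1},\dots,e_{z_k})$ of standard basis vectors. Give it weight $u_z=1$ if $z\in M$ and $u_z=0$ otherwise. Encode a query as $y=N^{-1/2}(\mathbf 1_{U_1},\dots,\mathbf 1_{U_k})\in\mathbb B_N^k$. Then
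\begin{equation}\label{eq:oumv}
\sum_zu_z\,\pi(x^{(z)},y)=n^{-1/2}\,\bigl|M\cap(U_1\times\dots\times U_k)\bigr|.
\end{equation}
Since $\|u\|_1\le n$, accuracy $\xi=n^{-3/2}/3$ determines the size of the intersection.

Apply Theorem~\ref{thm:main} with $\eta/2$ in place of $\eta$. For large $n$, it suffices to make $O(1)$ queries to data structures in dimension $kN+2\le n^\gamma$ at precision $n^{-3/2-\eta}$. Query time $O(n^{1-q})$ would answer each $\mathrm{OuMv}_k$ query in time $\tilde O(N^{k-kq}+N)$, a contradiction.
\end{proof}

\subsection{Attention with bounded logits}

Given keys $x^{(j)}$ with scalar values $v_j$, softmax attention maps a query $y$ to
$\sum_jv_je^{\ip{x^{(j)}}y}\big/\sum_je^{\ip{x^{(j)}}y}$.

\begin{corollary}\label{cor:att}
Theorems~\ref{thm:batch} and~\ref{thm:dynamic} also hold for computing softmax attention to additive error $\eps$, with keys and queries in the unit ball and values in $\{0,1\}$.
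\end{corollary}

\begin{proof}
Use the Gaussian version of Lemma~\ref{lem:extract} in the two proofs above. All points have squared norm $s_0/2\le1/2$, so each kernel value is $e^{-s_0}\exp\ip{\sqrt2\phi}{\sqrt2\psi}$. The weights are in $\{0,1\}$, and both proofs need each KDE sum only to within $\eps n$.

Use the $n'\le n$ points $\sqrt2\phi$ of weight one as keys of value $0$. Add $2n-n'$ zero keys of value $1$. On the query $\sqrt2\psi$, the output is $(2n-n')/(2n-n'+W)$, where $W\le en$ is the required sum of exponentials. This output is at least $1/(1+e)$, so knowing it to within $\eps$ gives $W$ to within $O(\eps n)$. The constant is absorbed by $\eta$.
\end{proof}

\section{Upper bounds for batches}

\subsection{Separation from data structures}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Fix integers $A\ge4$ and $k\ge4$, to be chosen below. For $n=N^k$, set
\[
m=kN+2,\qquad B=8kN^{-A},\qquad\eps=n^{-A-2}.
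\]

\emph{Lower bound.} Apply the Gaussian version of Lemma~\ref{lem:extract} with $h=N^{-A}$ and $\ell=2k$. The squared distances are at most $4\ell h=B$. With $O(1)$ queries at precision $\eps$, we obtain the left side of \eqref{eq:oumv} to within $\|u\|_1$ times
\[
ch^{-k}\eps+ch^{k+1}\le2cn^{-2}.
\]
This is below $n^{-3/2}/3$ for large $n$. We conclude as in the proof of Theorem~\ref{thm:dynamic}.

\emph{Upper bound.} Let $d=\lceil k(1+2/A)\rceil$. On $[0,B]$, the Taylor polynomial of $e^{-s}$ of degree $d$ has error at most $B^{d+1}=O(N^{-A}\eps)$, which is below $\eps$ for large $n$. So it suffices to compute $S^{\circ j}u$ for $j\le d$. The matrix $S$ is given with rank $m+2$, and Lemma~\ref{lem:mm} applies with
\[
D=(m+2)^{\lceil d/2\rceil}=O\bigl(n^{1/2+1/A+1/k}\bigr).
\]
The time is $n^{1+(\omega-1)(1/2+1/A+1/k)+o(1)}$. Choose $A$ large in terms of $\eta$, and then $k$ large in terms of $A,\gamma,\eta$. The time becomes $O(n^{(1+\omega)/2+\eta})$, and for large $n$ we have $m\le n^\gamma$ and $n^{-\gamma}\le B\le1$.
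\end{proof}

\subsection{Large batches at every scale}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Assume $\eta\le1$. By Lemma~\ref{lem:scale}, we may suppose that all squared norms are $O(\log^4n)$. It suffices to achieve error $O(\eps)$. Let $Q=\eps^{-2/3}$, and fix an even $k\ge6/\eta$. Apply Theorem~\ref{thm:newton} with $r=\lceil\Gamma^4Q^{2/k}\rceil$. Then the entries of $R=K-\operatorname{Re}\tilde K_k$ have absolute value at most $2/Q$.

\emph{The structured part.} We compute $\tilde K_ku$ by Lemma~\ref{lem:mm}, with $D=\rho^{k/2}=\tilde O(Qm^{k/2})$. If $\gamma\le\eta/(3k)$, then $D=\tilde O(\eps^{-2/3-\eta/6})$. If also $\gamma<1/(2\kappa(\eta/3))$, then $n\ge D^{\kappa(\eta/3)}$ for large $n$. The time is $\tilde O(nD^{1+\eta/3})\le\tilde O(n\eps^{-2/3-\eta})$.

\emph{The remainder.} Sample $O(Q\log n)$ indices $j$ independently, with probabilities $|u_j|/\|u\|_1$. Estimate $(Ru)_i$ by the average of $\|u\|_1\,\mathrm{sign}(u_j)R[i,j]$ over the sample. By Hoeffding's inequality, with high probability all $n$ estimates have error at most $Q^{-3/2}\|u\|_1=\eps\|u\|_1$. Each entry of $R$ costs $\tilde O(r+m)$. This step and the construction of $\tilde K_k$ take time $\tilde O(nQ(r+m)+nrm)\le\tilde O(n\eps^{-2/3-\eta})$.
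\end{proof}

\end{document}
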